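\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\upshape (\roman*)}}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\begin{document}
\title{Short proofs for spanning clique subdivisions in pseudorandom graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lee, Pavez-Sign\'e and Petrov proved that an $n$-vertex graph with linear minimum degree and no large bipartite holes has a spanning nearly-balanced subdivision of $K_t$ for all $2\le t\le c\sqrt n$. We give a short elementary proof, which lays the subdivision over the whole graph and then repairs its missing edges one at a time. The same proof allows the branch vertices, and any path lengths of at least three, to be prescribed. We also simplify the proofs of their two theorems on $(n,d,\lambda)$-graphs.
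\begin{enumerate}
\item For $d/\lambda\ge C$, we deduce spanning clique subdivisions from the Hamilton-connectedness of expanders without a random partition.
\item For $d/\lambda\ge C\log^3n$, we find spanning nearly-balanced clique subdivisions without sorting networks.
\end{enumerate}
\end{abstract}

\section{Introduction}

An \emph{$H$-subdivision} is a graph formed from $H$ by turning its edges into internally disjoint paths. These are its \emph{branching paths}, and the vertices of $H$ are its \emph{branch vertices}. It is \emph{nearly-balanced} if any two branching paths differ in length by at most one. Mader~\cite{Mader} showed that large average degree forces a $K_t$-subdivision, and the correct order $t^2$ was found by Bollob\'as and Thomason~\cite{BT} and by Koml\'os and Szemer\'edi~\cite{KSz}.

Subdivisions that use every vertex of the host graph were studied under Dirac-type conditions by Pavez-Sign\'e~\cite{PS}. More recently, Wang and Wei~\cite{WW} found nearly-balanced ones in dense digraphs, Wang, Wei and Yan~\cite{WWY} prescribed path lengths of at least $C\log n$ in robustly expanding digraphs, and Brada\v{c} and Janzer~\cite{BJ} treated fixed cliques in regular sublinear expanders.

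For pseudorandom host graphs, Lee, Pavez-Sign\'e and Petrov~\cite{LPP} proved three theorems in which the clique may grow with the host. Our main purpose is to give a short proof of their theorem on graphs without large bipartite holes. We then give simpler proofs of the other two.

\subsection{Graphs without large bipartite holes}

A graph is \emph{$m$-joined} if any two disjoint sets of at least $m$ vertices have an edge between them. Graphs that are $o(n)$-joined and have linear minimum degree are Hamiltonian, by a theorem of McDiarmid and Yolov~\cite{MY}, and contain all bounded-degree spanning trees, by a theorem of Han, Hu, Ping, Wang, Wang and Yang~\cite{HHPWWY}. The corresponding result for subdivisions is as follows.

\begin{theorem}[{\cite[Theorem 1.5]{LPP}}]\label{thm:main}
Given $\mu>0$, there are $c,\varepsilon\in(0,1]$ and $n_0$ such that every $\varepsilon n$-joined graph on $n\ge n_0$ vertices with minimum degree at least $\mu n$ has a spanning nearly-balanced $K_t$-subdivision whenever $2\le t\le c\sqrt n$.
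\end{theorem}

The only proof we know of is the one in~\cite{LPP}. It sets aside three random reservoirs, combines absorbers along Montgomery's robustly matchable template~\cite{M19}, builds an almost spanning subdivision, and then inserts the remaining vertices in several stages while keeping track of the path lengths. Our proof needs none of these steps, and its only outside ingredient is Chernoff's bound. It gives a stronger statement.

\begin{theorem}\label{thm:general}
Let $0<\mu\le1$, let $\varepsilon=\mu^4/5000$ and let $n$ be sufficiently large. Let $G$ be an $\varepsilon n$-joined graph on $n$ vertices with $\delta(G)\ge\mu n$. Let $H$ be a graph with at most $\varepsilon n$ edges and no isolated vertices, and let $T$ be an $n$-vertex $H$-subdivision whose branching paths all have length at least $3$. Then every injection $V(H)\to V(G)$ extends to an embedding of $T$ in $G$.
\end{theorem}

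Theorem~\ref{thm:main} follows with $c=\sqrt\varepsilon$. Indeed, $K_t$ then has at most $\varepsilon n$ edges, and sharing $n-t$ vertices among them as equally as possible gives each edge at least two.

The idea is to start from a bijection $V(T)\to V(G)$ that preserves all but $O(\varepsilon n)$ edges. Thus every vertex is covered and every path has the right length from the outset. We then repair the missing edges with \emph{exchangers}: paths on eleven vertices that take in an unwanted vertex and release a useful one, without changing their length or their endpoints.

Finishing an embedding by swapping vertices is an idea of B\"ottcher, Montgomery, Parczyk and Person~\cite{BMPP}. The closest argument to ours is that of B\"ottcher, Han, Kohayakawa, Montgomery, Parczyk and Person~\cite{BHKMPP}, who swap out the centres of randomly chosen stars. Their choice of stars relies on counting edges between large sets, whereas joinedness promises just one edge. An exchanger, in contrast, can be built on \emph{any} three vertices, so we can choose those vertices uniformly at random.

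\subsection{$(n,d,\lambda)$-graphs}

An \emph{$(n,d,\lambda)$-graph} is a $d$-regular graph on $n$ vertices whose adjacency eigenvalues, apart from the largest, lie in $[-\lambda,\lambda]$; see~\cite{KS} for background. Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov~\cite{DMMPS} proved that a large constant ratio $d/\lambda$ forces a Hamilton cycle, and a recent preprint of Chen and Zhang~\cite{CZ} obtains all bounded-degree spanning trees. The other two theorems of~\cite{LPP} belong to this line of work.

\begin{theorem}[{\cite[Theorem 1.1]{LPP}}]\label{thm:spanning}
For some $C>0$ and $c\in(0,1]$, every $(n,d,\lambda)$-graph with $d/\lambda\ge C$ has a spanning $K_t$-subdivision whenever $2\le t\le c\min\{d,\sqrt{n/\log n}\}$.
\end{theorem}

For $t=3$ this is the Hamiltonicity theorem of~\cite{DMMPS}, which we do not reprove. As in~\cite{LPP}, we deduce Theorem~\ref{thm:spanning} from the Hamilton-connectedness of expanders, and it is only the deduction that we simplify. The invariant used to build the paths already says that the unused vertices form an expander, so there is no need to reserve vertices with the local lemma or to tune the path lengths. None of our other proofs uses~\cite{DMMPS}.

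\begin{theorem}[{\cite[Theorem 1.2]{LPP}}]\label{thm:balanced}
For some $C>0$ and $c\in(0,1]$, every $(n,d,\lambda)$-graph with $d/\lambda\ge C\log^3n$ has a spanning nearly-balanced $K_t$-subdivision whenever $2\le t\le c\min\{d,\sqrt{n/\log^3 n}\}$.
\end{theorem}

The proof in~\cite{LPP} rests on the sorting networks of Hyde, Morrison, M\"uyesser and Pavez-Sign\'e~\cite{HMMP}. We instead find a roughly balanced spanning subdivision, and then pass single vertices between its paths along a flow. This is close to Montgomery's method for covering expanders by paths~\cite{M14}, with a random digraph in the role of his template.

\section{Preliminaries}

We write $|G|$ for the number of vertices of $G$ and $N(v)$ for the neighbourhood of a vertex $v$. For a set $X$, we put $\Gamma(X)=\bigcup_{v\in X}N(v)$ and $N(X)=\Gamma(X)\setminus X$. The degree of $v$ in a subgraph $S$ is $d_S(v)$, which is zero if $v\notin V(S)$. The length of a path is its number of edges, and a single vertex counts as a path. For a function $b$ we write $b(X)=\sum_{x\in X}b(x)$. Logarithms are natural unless a base is shown.

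\subsection{Probabilistic tools}

We use Chernoff's bound in the following form \cite[Corollary 2.3 and Theorem 2.10]{JLR}. If $X$ is binomial or hypergeometric and $0<\gamma\le1$, then
\[\mathbb P\big(|X-\mathbb EX|\ge\gamma\,\mathbb EX\big)\le2\exp(-\gamma^2\,\mathbb EX/3).\]

\subsection{Pseudorandom properties}

The next lemma is the only one from this section that is needed for Theorems~\ref{thm:main} and~\ref{thm:general}.

\begin{lemma}\label{lem:joined}
Let $m\in\mathbb N$ and let $G$ be $m$-joined.
\begin{enumerate}
\item\label{j:edge} Any two sets of at least $2m$ vertices, disjoint or not, have an edge between them.
\item\label{j:cover} Given $Y\subset V(G)$ and some disjoint paths in $G[Y]$, we can partition $Y$ into fewer than $2m$ paths that contain the given ones as subpaths.
\end{enumerate}
\end{lemma}

\begin{proof}
For~\ref{j:edge}, pass to disjoint subsets of size $m$. For~\ref{j:cover}, start with the given paths and the other vertices of $Y$ as one-vertex paths. While there are at least $2m$ paths, choose one endpoint of each. Two of these are adjacent by~\ref{j:edge}, and we merge their paths.
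\end{proof}

An $(n,d,\lambda)$-graph with $d\ge1$ has an eigenvalue at most $-1$, so $\lambda\ge1$. It also satisfies the expander mixing lemma~\cite{KS}: for all vertex sets $X$ and $Y$, the number $e(X,Y)$ of adjacent pairs in $X\times Y$ differs from $d|X||Y|/n$ by at most $\lambda\sqrt{|X||Y|}$. We need three standard facts, versions of which also appear in~\cite{LPP}.

\begin{lemma}\label{lem:spectral}
Let $G$ be an $(n,d,\lambda)$-graph with $d\ge1$, and let $m=\lfloor\lambda n/d\rfloor+1$, so that $2\le m\le2\lambda n/d$.
\begin{enumerate}
\item\label{s:joined} $G$ is $m$-joined.
\item\label{s:expand} If $K\ge1$ and every vertex has at least $5K\lambda$ neighbours in $W$, then $|\Gamma(X)\cap W|\ge K|X|$ whenever $|X|\le2m$.
\item\label{s:stars} If $t\le d/4$ and $|U|+t(2t+1)\le n/4$, then $G-U$ has $t$ disjoint stars with $2t$ leaves each.
\end{enumerate}
\end{lemma}

\begin{proof}
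Part~\ref{s:joined} holds since $dm^2/n>\lambda m$. In~\ref{s:expand}, if $Y=\Gamma(X)\cap W$ had fewer than $K|X|$ vertices, then the mixing lemma would give $5K\lambda|X|\le e(X,Y)<(4K+\sqrt K)\lambda|X|$, which is false. For~\ref{s:stars}, choose the stars greedily: deleting at most $n/4$ vertices leaves at least $dn/4$ edges, and hence a vertex of degree at least $d/2\ge2t$.
\end{proof}

\subsection{The extendability method}

In sparse graphs we find paths by the tree embedding method of Friedman and Pippenger~\cite{FP} and Haxell~\cite{Hax}, removing unwanted branches as in~\cite{M19,DKN}. We need a version in which the degree bound depends on the vertex. The usual proof applies, and we include it.

Fix an integer $m\ge2$ and an $m$-joined graph $G$, and put
\begin{equation}\label{eq:L}
h=\lceil\log_2m\rceil\qquad\text{and}\qquad L=2h+3.
\end{equation}
For $W\subset V(G)$ and $b\colon V(G)\to\mathbb Z_{\ge0}$, call $(W,b)$ \emph{extendable} if $|\Gamma(X)\cap W|\ge b(X)$ for every $X\subset V(G)$ with $|X|\le2m$.

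We will grow a subgraph $S$, starting from the empty one. To \emph{connect} two vertices $x,x'\notin W\setminus V(S)$ is to add to $S$ an $(x,x')$-path of length $L$ with interior in $W\setminus V(S)$. We allow $x=x'$, in which case we add a cycle of length $L$.

\begin{lemma}\label{lem:connect}
Let $(W,b)$ be extendable, with $b\ge2$ on $W$ and with $b(X)+10m\le|W|/2$ whenever $|X|\le2m$. Then we can connect up to $|W|/(2L)$ pairs, chosen one after another, provided that no endpoint $x$ is asked to have degree more than $b(x)$ in $S$. Moreover, $(W\setminus V(S),b-d_S)$ is extendable after each connection.
\end{lemma}

\begin{proof}
Let $(W',b')$ be extendable with $b'\le b$, and let $\mathbf 1_x$ be the indicator function of a vertex $x$. We first show the following.
\begin{enumerate}[label=\textbf{A\arabic*}]
\item\label{A:grow} If $b'(x)\ge1$ and $|W'|\ge|W|/2-8m$, then $(W'\setminus\{y\},b'-\mathbf 1_x)$ is extendable for some $y\in N(x)\cap W'$.
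\item\label{A:undo} If $y\in N(x)\setminus W'$, then $(W'\cup\{y\},b'+\mathbf 1_x)$ is extendable.
\end{enumerate}
Property~\ref{A:undo} is immediate. For~\ref{A:grow}, consider the submodular function $f(X)=|\Gamma(X)\cap W'|-b'(X)$, and call $X$ \emph{tight} if $|X|\le2m$ and $f(X)=0$. If $m\le|X|\le2m$, then joinedness gives $|\Gamma(X)\cap W'|>|W'|-2m\ge b'(X)$. Thus tight sets have fewer than $m$ vertices. The union of two tight sets $X,X'$ is therefore tight, because
\[0\le f(X\cup X')\le f(X)+f(X')-f(X\cap X')\le0.\]
So the union $X_0$ of all tight sets avoiding $x$ is tight. As $f(X_0\cup\{x\})\ge0$ and $b'(x)\ge1$, the vertex $x$ has a neighbour $y\in W'\setminus\Gamma(X_0)$. Passing to $(W'\setminus\{y\},b'-\mathbf 1_x)$ lowers $f(X)$, by one, only if $x\notin X$ and $y\in\Gamma(X)$. No such $X$ is tight, which proves~\ref{A:grow}.

To connect $x$ and $x'$, start from the extendable pair $(W\setminus V(S),b-d_S)$, noting that $|W\setminus V(S)|\ge|W|/2$. Use~\ref{A:grow} to give $x$ a child and to grow a complete binary tree of depth $h$ from that child. Then do the same for $x'$. Each tree has fewer than $4m$ new vertices and at least $m$ leaves, so some edge joins the two sets of leaves. This closes an $(x,x')$-path (or cycle) $P$ of length $L$. Return each tree vertex outside $P$ by applying~\ref{A:undo} to it and its parent. The value at each vertex $v$ has now dropped by at most $d_P(v)$, so extendability holds with $P$ added to $S$.
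\end{proof}

\section{Proofs}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:general}}

We have seen that it suffices to prove Theorem~\ref{thm:general}. Let $G$ be as in that theorem, and put $m=\lceil\varepsilon n\rceil$.

\begin{definition}
An \emph{exchanger} is a path $Q$ in $G$ with a marked interior vertex $z(Q)$. It \emph{accepts} a vertex $v\notin V(Q)$ if $G$ has a path with the same endpoints as $Q$ and with vertex set $(V(Q)\setminus\{z(Q)\})\cup\{v\}$.
\end{definition}

\begin{lemma}\label{lem:exchange}
There is a family $\mathcal Q$ of disjoint exchangers such that, for all $u,v\in V(G)$, at least $21m$ exchangers $Q\in\mathcal Q$ accept $v$ and have $z(Q)\in N(u)$.
\end{lemma}

\begin{proof}
Let $s=\lfloor\mu n/22\rfloor$, and choose $s$ disjoint triples $(x,y,z)$ by drawing $3s$ vertices uniformly at random without replacement. Fix $u$ and $v$. Whatever the earlier triples are, the next one satisfies
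\begin{equation}\label{eq:triple}
x,y\in N(v)\qquad\text{and}\qquad z\in N(u)
\end{equation}
with probability at least $(\mu/2)^3$. Hence the number of such triples stochastically dominates a binomial variable with mean $\mu^3s/8\ge\mu^4n/180$. By Chernoff's bound and a union bound, we can fix the triples so that, for all $u$ and $v$, at least $\mu^4n/200\ge21m+1$ of them satisfy~\eqref{eq:triple}.

We now extend each triple by eight new vertices, so that at most $11s\le\mu n/2$ vertices are ever used. Every vertex thus keeps at least $\mu n/2\ge2m$ unused neighbours. By Lemma~\ref{lem:joined}\ref{j:edge}, two new vertices suffice to join any two used vertices by a path of length $3$, or to put any used vertex in a triangle. For the triple $(x,y,z)$, find in this way a path $xaby$, a triangle $zww'$, an $(a,y)$-path $P$ and a $(b,w)$-path $P'$. Set
\[Q=x\;aPy\;bP'w\;z\;w'\qquad\text{and}\qquad z(Q)=z.\]
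If $v\notin V(Q)$ is adjacent to $x$ and $y$, then the path
\[x\;v\;yPa\;bP'w\;w',\]
which runs through $P$ backwards, shows that $Q$ accepts $v$. Since $v$ lies in at most one of the exchangers, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $\mathcal Q$ from Lemma~\ref{lem:exchange}. Given a bijection $\varphi\colon V(T)\to V(G)$, call an edge of $T$ \emph{bad} if its image is not an edge of $G$. Call $Q\in\mathcal Q$ \emph{intact} if it is the image of a path of $T$ that has no branch vertex.

\step{Step 1. Laying out the subdivision.}
Map the branch vertices as prescribed, and let $B$ be their image, so that $|B|\le2m$. By Lemma~\ref{lem:joined}\ref{j:cover}, partition $V(G)\setminus B$ into fewer than $2m$ paths that contain, as subpaths, all the exchangers avoiding $B$. List $V(G)\setminus B$ by writing these paths one after another. List the non-branch vertices of $T$ by writing the interiors of the branching paths one after another. Let $\varphi$ match the two lists in order.

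A bad edge either meets a branch vertex or falls at a break between two paths of the partition. So there are at most $2e(H)+2m\le4m$ bad edges. An exchanger that is not intact either meets $B$ or straddles a break between two branching paths. So at most $3m$ exchangers are not intact.

\step{Step 2. Repairing the bad edges.}
We work in rounds. Each round reduces the number of bad edges and spoils at most four intact exchangers, so there are at most $4m$ rounds.

Take a bad edge. It lies in a subpath $p_0p_1p_2p_3$ of a branching path, since these have length at least $3$. Let $u,v,v',u'$ be the images of $p_0,p_1,p_2,p_3$. Disregard the exchangers that are not intact or contain $v$ or $v'$; there are at most $3m+4(4m-1)+2\le19m$ of them. Among the rest, at least $2m$ accept $v$ and have their marked vertex in $N(u)$, and at least $2m$ accept $v'$ and have their marked vertex in $N(u')$. Lemma~\ref{lem:joined}\ref{j:edge} gives an exchanger $Q$ of the first kind and an exchanger $Q'\ne Q$ of the second kind with $z(Q)z(Q')\in E(G)$.

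Redefine $\varphi(p_1)=z(Q)$ and $\varphi(p_2)=z(Q')$. Map the path of $T$ that was sent to $Q$ onto the path in which $v$ replaces $z(Q)$, keeping the images of its endpoints. Do the same for $Q'$ and $v'$. The new map is again a bijection.

The only vertices whose images may have changed are $p_1$, $p_2$ and the interior vertices of these two paths of $T$. Such an interior vertex has both of its neighbours on its own path, which avoids $p_1$ and $p_2$, so it is neither $p_0$ nor $p_3$. Hence $p_0p_1p_2p_3$ is now sent to the path $u\,z(Q)\,z(Q')\,u'$ of $G$, and no edge at a changed vertex is bad. The number of bad edges has therefore dropped. Only $Q$, $Q'$ and the exchangers containing $v$ or $v'$ are affected, and no branch vertex has moved.

When no bad edge is left, $\varphi$ is the required embedding.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:spanning}}

In this subsection and the next, $c$ is a sufficiently small constant, $C$ is a sufficiently large one, and $G$ is the given $(n,d,\lambda)$-graph. As $\lambda\ge1$, we have $n>d\ge C$. Define $m$ as in Lemma~\ref{lem:spectral} and $h,L$ by~\eqref{eq:L}. Then $G$ is $m$-joined, $m\le2n/C$ and $L\le3\log n$.

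\begin{theorem}[{\cite[Theorem 7.1]{DMMPS}}]\label{thm:ham}
There is an integer $C_0\ge2$ with the following property. If a graph $F$ is $|F|/(2C_0)$-joined, and $|N_F(X)|\ge C_0|X|$ whenever $|X|\le|F|/(2C_0)$, then any two vertices of $F$ are the endpoints of a Hamilton path.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:spanning}]
By Lemma~\ref{lem:spectral}\ref{s:stars}, there are $t$ disjoint stars with $2t$ leaves each. Let $B=\{s_1,\dots,s_t\}$ be their centres, let $W=V(G)\setminus B$, and let $D=C_0+1$. Set $b=D$ on $W$ and $b=D+t$ on $B$. Every vertex has at least $d-t\ge10D\lambda$ neighbours in $W$. So, for $|X|\le2m$, Lemma~\ref{lem:spectral}\ref{s:expand} and the stars give
\[|\Gamma(X)\cap W|\ge\max\{2D|X|,\,2t|X\cap B|\}\ge b(X).\]
Moreover, $2Dm+t^2+10m\le|W|/2$ and $t^2L\le3c^2n\le|W|/2$. Hence Lemma~\ref{lem:connect} lets us connect every pair of vertices of $B$ except $\{s_1,s_2\}$.

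Let $W'$ be the unused part of $W$ and let $F=G[W'\cup\{s_1,s_2\}]$. Then $|F|\ge|W|/2\ge2C_0m$, so $F$ is $|F|/(2C_0)$-joined. Let $X\subset V(F)$. If $|X|\le m$, then the last assertion of Lemma~\ref{lem:connect} gives $|\Gamma(X)\cap W'|\ge D|X|$, and so $|N_F(X)|\ge C_0|X|$. If $m<|X|\le|F|/(2C_0)$, then joinedness gives $|N_F(X)|\ge|F|-2|X|\ge C_0|X|$. By Theorem~\ref{thm:ham}, $F$ has a Hamilton $(s_1,s_2)$-path, and this completes a spanning $K_t$-subdivision.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:balanced}}

An \emph{absorber} for a vertex $v$ is a path $A$ avoiding $v$ such that some path with the same endpoints has vertex set $V(A)\cup\{v\}$. We use Montgomery's construction~\cite{M14}, which is related to one of K\"uhn and Osthus~\cite{KO}. Connect $v$ to itself by a cycle
\[v\,x_0x_1\cdots x_h\,y_0\,y_h\cdots y_1\,v,\]
and then connect $x_i$ to $y_i$ by a path $P_i$ for each $1\le i\le h$. The two zigzag paths
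\[x_0\;x_1P_1y_1\;y_2P_2x_2\;\cdots\;y_0\qquad\text{and}\qquad x_0\;v\;y_1P_1x_1\;x_2P_2y_2\;\cdots\;y_0\]
both traverse $P_1,\dots,P_h$ in turn, so the first is an absorber for $v$.

We also use the integral max-flow min-cut theorem, in the following form.

\begin{theorem}[Gale~\cite{Gale}]\label{thm:flow}
Let $J$ be a directed multigraph and let $f\colon V(J)\to\mathbb Z$ have sum zero. If at least $f(X)$ arcs leave $X$ for every $X\subset V(J)$, then $J$ has a spanning subgraph in which outdegree minus indegree equals $f$ at every vertex.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
Let $k=\binom t2$, identify $E(K_t)$ with $[k]=\{1,\dots,k\}$, and put $q=\lfloor n/(250kL^2)\rfloor$. Since $k\le c^2n/\log^3n$ and $m\le2n/(C\log^3n)$, we have
\begin{equation}\label{eq:q}
q\ge100\log n\ge30L,\qquad kq\ge\frac n{500L^2},\qquad 18m+3k\le\frac{kq}{2L}.
\end{equation}

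\step{Step 1. Making the random choices.}
Form a directed multigraph $J$ on $[k]$, with loops allowed, by sending $8q$ arcs from each vertex to independent uniformly random heads. For $X\subset[k]$, write $\|X\|=\min\{|X|,k-|X|\}$. The number of arcs leaving $X$ is binomial with mean at least $4q\|X\|$, so it is less than $2q\|X\|$ with probability at most $2e^{-q\|X\|/3}$. At most $2n^j$ sets have $\|X\|=j$, and each indegree is binomial with mean $8q$. By a union bound, we can fix $J$ so that
\begin{enumerate}[label=\textbf{B}]
\item\label{B} all indegrees are at most $16q$, and at least $2q\|X\|$ arcs leave each $X\subset[k]$.
\end{enumerate}

Next, choose a uniformly random partition $V(G)=R\cup Z\cup W$ with $|R|=kq$ and $|Z|=8kq$, noting that $|R\cup Z|\le n/10$. The expected number of neighbours of a vertex in each of $R$ and $W$ is at least $d/(500L^2)\ge C\lambda\log n/4500$. By Chernoff's bound, we can fix the partition so that every vertex has at least $20\lambda$ neighbours in each. By Lemma~\ref{lem:spectral}\ref{s:expand} and~\eqref{eq:q}, Lemma~\ref{lem:connect} applies with $b\equiv4$ both to $W$ and to $R$. Split $R$ into sets $R_1,\dots,R_k$ of size $q$, and label the vertices of $Z$ as $z_a$, where $a$ runs over the arcs of $J$.

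\step{Step 2. Building the absorbing paths.}
Assign to each $e\in[k]$ the vertices of $R_e$ and the vertices $z_a$ for which $e$ is the tail or the head of $a$. By~\ref{B}, these are at most $25q$ vertices. Using Lemma~\ref{lem:connect} in $W$, build an absorber for each of them, and connect these absorbers into one path $A_e$. Each absorber accounts for at most $h+2\le L$ connections. So we make at most $25kqL\le|W|/(2L)$ connections in total, and no degree exceeds $4$. The paths $A_e$ are disjoint and $|A_e|\le25qL^2\le n/(10k)$. Each $A_e$ can take in any set of the vertices assigned to it while keeping its endpoints.

\step{Step 3. Finding a roughly balanced subdivision.}
By Lemma~\ref{lem:spectral}\ref{s:stars}, the unused part of $W$ contains $t$ disjoint stars with $t-1$ leaves each. Their centres will be the branch vertices. Give each edge $e=ij$ of $K_t$ its own leaf in the $i$th star and its own leaf in the $j$th.

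At least $n/2$ vertices of $W$ remain. By Lemma~\ref{lem:joined}\ref{j:cover}, partition them into fewer than $2m$ paths. Write these paths in a row, with $L-1$ blanks between consecutive paths. As $|A_e|\le n/(10k)$, we can cut the row into intervals $I_1,\dots,I_k$ so that the numbers $|A_e|+|I_e|$ differ by at most one. Suppose that $I_e$ contains $p_e$ pieces of paths. Then $\sum_ep_e\le2m+k$, and the number of blanks in $I_e$ is between $(p_e-1)(L-1)$ and $(p_e+1)(L-1)$.

For each $e$, join the two leaves of $e$ by a path that runs through $A_e$ and through these $p_e$ pieces, using $p_e+2$ connections in $R$. This takes at most $2m+3k$ connections in total, which Lemma~\ref{lem:connect} allows by~\eqref{eq:q}. We obtain a $K_t$-subdivision that covers $W$. Each connection adds $L-1$ vertices, so the number of vertices between the two leaves of $e$ exceeds $|A_e|+|I_e|$ by at least $L-1$ and at most $3(L-1)$. Thus the lengths of the branching paths differ by at most $2L$.

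\step{Step 4. Balancing the lengths.}
Let each $A_e$ take in the unused vertices of $R_e$ and the $8q$ vertices $z_a$ for which $e$ is the tail of $a$. The subdivision is now spanning, and its path lengths $\ell_e$ differ by at most $2L+q\le2q$. Choose integers $\ell'_e$ that have the same sum as the $\ell_e$ and differ by at most one, and let $f(e)=\ell_e-\ell'_e$. Then $f$ has sum zero and $|f(e)|\le2q$ for all $e$, so $f(X)\le2q\|X\|$ for all $X\subset[k]$.

By~\ref{B} and Theorem~\ref{thm:flow}, $J$ has a spanning subgraph in which outdegree minus indegree equals $f$. For each arc $a$ of this subgraph, absorb $z_a$ at the head of $a$ instead of at its tail. The branching path of $e$ then has length $\ell_e-f(e)=\ell'_e$, so the subdivision is spanning and nearly-balanced.
\end{proof}

\section{Concluding remarks}

Lee, Pavez-Sign\'e and Petrov conjectured that the subdivision in Theorem~\ref{thm:spanning} can be taken nearly-balanced \cite[Conjecture 1.3]{LPP}. Our argument does not reach this. Each connection in $R$ uses about $L$ vertices, and each of those needs an absorber whose size is of order $L^2$. This accounts for both factors of $\log^3n$ in Theorem~\ref{thm:balanced}.

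For $\mu<1/2$, the length $3$ in Theorem~\ref{thm:general} cannot be lowered, since two prescribed branch vertices may have no common neighbour. We do not expect the dependence of $\varepsilon$ on $\mu$ to be optimal, as a linear dependence suffices for Hamilton cycles~\cite{MY}.

\begin{question}
Does Theorem~\ref{thm:general} hold with $\varepsilon=c\mu$ for some absolute constant $c>0$?
\end{question}

\end{document}
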